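\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{restateone}{Theorem~\ref{thm:main}}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\E}{\mathop{\mathbf E}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\SP}{\mbox{\textup{\textsc{SpectralPermanent}}}}

\title{The Threshold for Approximating Permanents\\ with Spectral Constraints}
\author{Claude}
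\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the approximability of the permanent of an $N\times N$ Hermitian matrix with eigenvalues in $[1,\kappa]$. Barvinok gave an FPRAS for $\kappa\le 2$. For positive semidefinite matrices with no bound on the condition number, the best possible approximation factor was recently shown to be $e^{(\gamma+o(1))N}$, where $\gamma$ is Euler's constant. The complexity of the problem for constants $\kappa>2$ was left open.

We prove that $2$ is the computational threshold. For every $\kappa>2$ it is NP-hard to approximate the permanent within $e^{cN}$ for any $c<c(\kappa)$, even for real matrices. The exponent $c(\kappa)>0$ is explicit, behaves like $(\kappa-2)^2/4$ near the threshold, and tends to $\gamma$ as $\kappa\to\infty$. We give algorithms showing that $c(\kappa)$ is exactly optimal for perturbations of the identity of rank $o(N)$, and optimal up to a factor $2+o(1)$ for all matrices as $\kappa\downarrow2$. We also show that the transition from easy to hard takes place in a window of width $N^{-1/2+o(1)}$.

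The reduction adapts an idea of Galanis, Kalavasis and Kandiros for the Ising model. We use as a gadget the mean-field instance that breaks symmetry precisely where the known algorithm stops, and we frustrate many copies of it without widening the spectrum.
\end{abstract}

\section{Introduction}

The permanent of a matrix $A\in\C^{N\times N}$ is
\[
\per A=\sum_{\sigma\in S_N}\prod_{i=1}^N A_{i,\sigma(i)}.
\]
It is $\#\mathsf P$-hard to compute exactly \cite{Val79}. Two natural classes of matrices have nonnegative permanent, and for these one can hope for multiplicative approximations. For matrices with nonnegative entries there is a fully polynomial randomized approximation scheme (FPRAS) \cite{JSV04}. This paper is about the other class, the Hermitian positive semidefinite (PSD) matrices. Their permanents are moments of complex Gaussian vectors, and they give the outcome probabilities of linear-optical experiments with thermal light \cite{RLR15,CCG17}. Exact computation remains $\#\mathsf P$-hard on this class \cite{GS18}.

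For arbitrary PSD matrices the approximability is now understood at the exponential scale. Anari, Gurvits, Oveis Gharan and Saberi \cite{AGOS17} achieved the factor $e^{(1+\gamma)N}$, where $\gamma\approx0.577$ is Euler's constant. Meiburg \cite{Mei23} proved $\NP$-hardness within $2^{N^{1-\eps}}$, and Ebrahimnejad, Nagda and Oveis Gharan \cite{ENO24} raised this to $e^{(\gamma-\eps)N}$. Anari and Ebrahimnejad \cite{AE26} then found a matching algorithm, with factor $e^{(\gamma+o(1))N}$.

Much better approximations are possible when the spectrum is narrow. Barvinok \cite{Bar21} showed that if the eigenvalues of $A$ lie in $[1,2]$, then $\per A$ is the integral of a log-concave function, which gives an FPRAS. Lim and Oh \cite{LO23} reached the same condition $\lambda_{\max}/\lambda_{\min}\le2$ using quasiprobability representations from quantum optics, and noted that the complexity for general positive definite matrices is unknown. The hard instances of \cite{Mei23,ENO24} are highly singular. To our knowledge, neither an FPRAS nor hardness of approximation was known for any constant bound on $\lambda_{\max}/\lambda_{\min}$ larger than $2$.

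\paragraph{Our result.} We show that Barvinok's constant cannot be improved, and we quantify how the problem becomes harder above it. Since the permanent is homogeneous, we normalize the spectrum as follows.

\medskip
\noindent\fbox{\parbox{0.97\textwidth}{
\emph{Problem:} $\SP(\kappa)$\\
\emph{Input:} A Hermitian matrix $A\in\C^{N\times N}$, with rational real and imaginary parts, whose eigenvalues lie in $[1,\kappa]$.\\
\emph{Output:} The permanent $\per A$.}}
\medskip

As in \cite{ENO24,AE26}, an approximation within a factor $F$ determines an interval $[Z/F,Z]$ that contains $\per A$. Randomized algorithms must succeed with probability at least $3/4$.

Throughout, $X$ is an exponential random variable with mean $1$, and for $t\geq0$ we write
\[
f(t)=\ln(1+t),\qquad g(t)=\E\ln(1+tX).
\]
For $\kappa\ge2$ and $\beta=\kappa-1$, let
\begin{equation}\label{eq:defs}
u(\kappa)=\max_{t\ge0}\Big\{f(t)-\frac t\beta\Big\}=\ln\beta-1+\frac1\beta,\qquad
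\ell(\kappa)=\max_{t\ge0}\Big\{g(t)-\frac t\beta\Big\},\qquad
c(\kappa)=u(\kappa)-\ell(\kappa).
\end{equation}
We will see in Lemma~\ref{lem:c} that $c(\kappa)>0$ for all $\kappa>2$, that $c(\kappa)\sim(\kappa-2)^2/4$ as $\kappa\downarrow2$, and that $c(\kappa)\to\gamma$ as $\kappa\to\infty$.

\newcommand{\statemain}{Let $\kappa>2$ and $0<c<c(\kappa)$. Approximating $\SP(\kappa)$ within a factor $e^{cN}$ is $\NP$-hard. For every fixed $\theta>0$, this holds even for real symmetric matrices $A$ that have at most two distinct eigenvalues and satisfy $\rank(A-I)\le N^\theta$.}
\begin{theorem}\label{thm:main}
\statemain
\end{theorem}

Hence, unless $\NP=\RP$, the problem $\SP(\kappa)$ has an FPRAS if and only if $\kappa\le2$. Taking $\kappa$ large shows that the $e^{(\gamma-\eps)N}$ hardness of \cite{ENO24} already holds for real matrices whose condition number is a constant depending on $\eps$.

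The threshold also applies to sampling. For a PSD matrix $B$, let $\mu_B$ be the distribution on subsets $S\subseteq[N]$ with $\mu_B(S)\propto\per B_S$, where $B_S$ is the principal submatrix on $S$. This is the permanental analogue of a determinantal point process. When $\|B\|\le1$, Barvinok's representation gives an efficient sampler (see Section~\ref{sec:main}).

\begin{corollary}\label{cor:sampling}
Let $\beta>1$. Suppose that, given a real PSD matrix $B$ with $\|B\|\le\beta$ and $\delta>0$, one can sample within total variation distance $\delta$ of $\mu_B$ in time polynomial in the input size and $1/\delta$. Then $\NP=\RP$.
\end{corollary}

Our second result gives algorithms above the threshold. Running times below are polynomial in the length of the input and in $\kappa$, as well as in any other quantities listed.

\begin{theorem}\label{thm:alg}
Let $\kappa>2$ be rational, and let $A$ be an instance of $\SP(\kappa)$.
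\begin{enumerate}
\item One can approximate $\per A$ within a factor $2e^{u(\kappa)N}$ in randomized polynomial time, and within relative error $\eps$ in randomized time polynomial in $1/\eps$ and $e^{u(\kappa)N}$.
\item One can approximate $\per A$ within a factor $2^{r+1}e^{c(\kappa)N}$ in deterministic polynomial time, where $r=\rank(A-I)$.
\end{enumerate}
\end{theorem}

By Item 2 and Theorem~\ref{thm:main}, $c(\kappa)$ is the exact optimal exponent for perturbations of the identity of rank $o(N)$. Item 1 improves on the exponent $\gamma$ of \cite{AE26} for $\kappa\le4.6$. Since $u(\kappa)\le(\kappa-2)^2/2$, it also shows that the optimal exponent for matrices of arbitrary rank is $\Theta((\kappa-2)^2)$ as $\kappa\downarrow2$. Allowing $\kappa$ to depend on $N$, we can locate the transition more finely.

\begin{theorem}\label{thm:window}
For every constant $C>0$, the problem $\SP\big(2+C\sqrt{(\ln N)/N}\big)$ has an FPRAS. For every rational $\alpha\in(0,1/2)$ and every $0<c<1/4$, approximating $\SP(2+N^{-\alpha})$ within a factor $\exp(cN^{1-2\alpha})$ is $\NP$-hard.
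\end{theorem}

\paragraph{Techniques.} Our starting point is the work of Galanis, Kalavasis and Kandiros \cite{GKK24}. They showed that the spectral condition under which Ising models can be sampled efficiently \cite{EKZ22} is optimal. Their gadget is the ferromagnetic clique, which becomes bimodal exactly when that condition fails. A clique is easy by itself, so they join many cliques by antiferromagnetic interactions that encode a hard problem and barely move the spectrum.

The same plan works for permanents. The role of the clique is played by the $k\times k$ matrix $I+\frac\beta k\one\one^\top$, whose eigenvalues are $1$ and $1+\beta$. Its permanent is an integral over one complex variable $x$, with weight $\exp(k(f(|x|^2)-|x|^2/\beta))$. For $\beta\le1$ this weight peaks at $0$. For $\beta>1$ it peaks on the circle $|x|^2=\beta-1$. So the gadget breaks symmetry precisely when its condition number exceeds $2$.

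We take $M$ copies of the gadget and frustrate them by subtracting a PSD term:
\begin{equation}\label{eq:construction}
A=\underbrace{I+\tfrac\beta k\,I_M\otimes\one\one^\top}_{\text{disjoint gadgets}}\;-\;\underbrace{\tfrac\beta k\,(I_M-P)\otimes\one\one^\top}_{\text{antiferromagnetic term}}
\;=\;I+\tfrac\beta k\,P\otimes\one\one^\top .
\end{equation}
Here $P$ is the orthogonal projection onto a subspace $H$. Unlike in \cite{GKK24}, the perturbation is not small in norm. It nevertheless creates no new eigenvalues, and it forces the vector $(x_1,\dots,x_M)$ of gadget variables to lie in the complex span of $H$. The permanent is therefore large when $H$ contains a vector with all coordinates of equal modulus, since all gadgets can then sit on their preferred circle at once.

Our gadgets have a continuum of phases, so in place of \textsc{MaxCut} we use the subspaces built from Smooth Label Cover in \cite{GRSW16,BRS17,BGGLT19,ENO24}. Such a subspace either contains a $\pm1$ vector, or all of its vectors are at least as uneven as a Gaussian vector. The two cases give the values $u(\kappa)$ and $\ell(\kappa)$.

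The closest earlier argument is that of Ebrahimnejad, Nagda and Oveis Gharan \cite{ENO24}. They also use these subspaces, and they also repeat rows so that a permanent is governed by a maximum. Their permanent is the integral of a homogeneous polynomial, so the scale of the vector plays no role. In our setting the scale is decided by the gadget, and this is the source of both the threshold and the function $c(\kappa)$.

For Item 1 of Theorem~\ref{thm:alg} we replace Barvinok's integrand by a log-concave function that dominates it. For Item 2 we adapt the variational relaxation of Anari and Ebrahimnejad \cite{AE26}. The new step is to shrink the Gaussian before rounding, by a factor that makes the loss exactly $c(\kappa)$.

\paragraph{Outline and Discussion.} Section~\ref{sec:gadget} analyzes the gadget and the function $c(\kappa)$, and Section~\ref{sec:proofs} contains the proofs of the main results. The form of the subspace problem that we need is derived from Smooth Label Cover in Appendix~\ref{app:subspace}.

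We do not determine the exact optimal exponent when $A-I$ has arbitrary rank. It lies between $c(\kappa)$ and $\min\{u(\kappa),\gamma\}$. The ratio of these bounds tends to $2$ as $\kappa\downarrow2$ and to $1$ as $\kappa\to\infty$, and it would be interesting to know whether $c(\kappa)$ is always achievable.

\section{The Gadget of Theorem~\ref{thm:main}}\label{sec:gadget}

Let $B=VV^*$ with $V\in\C^{N\times r}$, and let $z$ be a standard complex Gaussian vector in $\C^r$, with density $\pi^{-r}e^{-\|z\|^2}$. Wick's formula states that $\per B_S=\E\prod_{i\in S}|(Vz)_i|^2$ for every $S\subseteq[N]$. Summing over $S$ gives the representation used by Barvinok \cite{Bar21}:
\begin{equation}\label{eq:wick}
\per(I+B)=\sum_{S\subseteq[N]}\per B_S=\pi^{-r}\int_{\C^r}e^{-\|z\|^2}\prod_{i=1}^N\big(1+|(Vz)_i|^2\big)\,dz.
\end{equation}
In particular $\per(I+B)\ge1$. We will also use that, for $\beta\ge1$ and $t\ge0$,
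\begin{equation}\label{eq:tangent}
f(t)\le\ln(2\beta)+\frac t{2\beta},
\end{equation}
which follows from $\ln y\le y-1$ with $y=(1+t)/(2\beta)$.

For a subspace $H\subseteq\R^M$, let $H_\C=H+\mathrm iH$. Given $\beta>1$, define
\[
\Phi(x)=\frac1M\sum_{i=1}^M\Big(f(|x_i|^2)-\frac{|x_i|^2}\beta\Big),\qquad \Phi_H=\max_{x\in H_\C}\Phi(x).
\]
The maximum exists by \eqref{eq:tangent}, and $\Phi_H\ge\Phi(0)=0$. The next lemma shows that $\Phi_H$ controls the permanent of the coupled gadgets. The error term stays bounded as $\beta\downarrow1$, which we will need for Theorem~\ref{thm:window}.

\begin{lemma}\label{lem:gadget}
Let $\beta>1$, let $k\ge1$ be an integer, and let $P$ be the orthogonal projection onto a subspace $H\subseteq\R^M$. Let $N=Mk$, and let $A\in\R^{N\times N}$ be the matrix in \eqref{eq:construction}, where $\one\in\R^k$ is the all-ones vector. Then:
\begin{enumerate}
\item Every eigenvalue of $A$ equals $1$ or $1+\beta$, and $\rank(A-I)\le M$.
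\item $N\Phi_H\le\ln\per A\le N\Phi_H+M\ln(4\beta k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $P\otimes\frac1k\one\one^\top$ is an orthogonal projection of rank $r=\dim H\le M$, which gives Item 1. Item 2 is trivial if $r=0$, so assume $r\geq1$.

Let the columns of $U\in\R^{M\times r}$ be an orthonormal basis of $H$. Then $A=I+VV^*$ for $V=\sqrt{\beta/k}\;U\otimes\one$. For $z\in\C^r$, put $x(z)=\sqrt{\beta/k}\;Uz$. The map $z\mapsto x(z)$ is onto $H_\C$, and $\|z\|^2=\frac k\beta\|x(z)\|^2$. The vector $Vz$ consists of $k$ copies of each coordinate of $x(z)$. Hence
\begin{equation}\label{eq:integrand}
e^{-\|z\|^2}\prod_{j=1}^N\big(1+|(Vz)_j|^2\big)=e^{N\Phi(x(z))}.
\end{equation}

For the upper bound, write $N\Phi=(k-1)M\Phi+M\Phi$. Bound the first term by $N\Phi_H$, using $\Phi_H\geq 0$, and the second by \eqref{eq:tangent}. This gives
\[
N\Phi(x(z))\le N\Phi_H+M\ln(2\beta)-\frac{\|x(z)\|^2}{2\beta}=N\Phi_H+M\ln(2\beta)-\frac{\|z\|^2}{2k}.
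\]
Since $\pi^{-r}\int e^{-\|z\|^2/(2k)}dz=(2k)^r\le(2k)^M$, the upper bound follows from \eqref{eq:wick}.

For the lower bound, let $p$ be a polynomial on $\C^r$ and let $w\in\C^r$. Shifting the Gaussian integral by $w$ and applying Cauchy--Schwarz, we get
\[
\E|p(z)|^2=e^{-\|w\|^2}\,\E\big|p(z+w)e^{-w^*z}\big|^2\ge e^{-\|w\|^2}\,\big|\E\big[p(z+w)e^{-w^*z}\big]\big|^2=e^{-\|w\|^2}|p(w)|^2.
\]
The last step is the mean value property of holomorphic functions. Apply this to $p(z)=\prod_{j\in S}(Vz)_j$ and sum over $S\subseteq[N]$. By \eqref{eq:wick} and \eqref{eq:integrand}, we obtain $\per A\ge e^{N\Phi(x(w))}$. It remains to maximize over $w$.
\end{proof}

We now collect the properties of the functions in \eqref{eq:defs}. Item 2 below is the inequality that makes the algorithm match the reduction.

\begin{lemma}\label{lem:c}
Let $\kappa>2$ and $\beta=\kappa-1$.
\begin{enumerate}
\item The function $g(t)-t/\beta$ has a unique maximizer $t_*$ on $[0,\infty)$, and $s:=t_*/(\beta-1)$ lies in $[1/2,1]$.
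\item For all $t\ge0$, we have $f(t)-g(st)-(1-s)t/\beta\le c(\kappa)$.
\item The function $c$ is continuous and positive on $(2,\infty)$, and $c(\kappa)\to\gamma$ as $\kappa\to\infty$. For $\eps\in(0,1]$, we have $c(2+\eps)=\eps^2/4+O(\eps^3)$. For all $\eps>0$, we have $u(2+\eps)\le\eps^2/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m_j(t)=\E\big[(X/(1+tX))^j\big]$, so that $g'=m_1$ and $m_j'=-jm_{j+1}$. The function $h=1/g'$ satisfies
\[
h'=\frac{m_2}{m_1^2}\ge1,\qquad h''=\frac{2(m_2^2-m_1m_3)}{m_1^3}\le0,
\]
both by Cauchy--Schwarz. So $h$ is increasing and concave. As $h(0)=1$ and $h'(0)=2$, we have $1+t\le h(t)\le1+2t$. The maximizer $t_*$ is the unique solution of $h(t_*)=\beta$, and Item 1 follows.

For Item 2, the derivative of the left-hand side in $t$ is
\[
s\Big(\frac1{1+t}-\frac1{h(st)}\Big)+(1-s)\Big(\frac1{1+t}-\frac1\beta\Big).
\]
The function $h(st)-(1+t)$ is concave and vanishes at $t=0$ and at $t=\beta-1$. It is therefore nonnegative on $[0,\beta-1]$ and nonpositive afterwards. Thus both brackets are nonnegative on $[0,\beta-1]$ and nonpositive afterwards, and the left-hand side is largest at $t=\beta-1$. Its value there is
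\[
\Big(f(\beta-1)-\frac{\beta-1}\beta\Big)-\Big(g(t_*)-\frac{t_*}\beta\Big)=c(\kappa).
\]

For Item 3, both $u$ and $\ell$ are finite convex functions of $1/\beta$, so they are continuous. Evaluating each maximum in \eqref{eq:defs} at the maximizer of the other gives
\[
f(t_*)-g(t_*)\le c(\kappa)\le f(\beta-1)-g(\beta-1).
\]
By the strict form of Jensen's inequality, $f(t)>g(t)$ for $t>0$, so $c(\kappa)>0$. As $t\to\infty$, monotone convergence gives $g(t)-\ln t=\E\ln(1/t+X)\to\E\ln X=-\gamma$. Since $t_*\ge(\beta-1)/2$, both bounds on $c(\kappa)$ tend to $\gamma$.

Finally, let $\beta=1+\eps$. Then $u(\kappa)=\int_0^\eps\frac{\eps-t}{(1+t)(1+\eps)}dt$, which is at most $\eps^2/2$ and equals $\eps^2/2+O(\eps^3)$. Also $g(t)=t-t^2+O(t^3)$ and $t_*\le\eps$. Hence $\ell(\kappa)=\max_{0\le t\le\eps}(\eps t-t^2)+O(\eps^3)=\eps^2/4+O(\eps^3)$.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

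\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We reduce from the following problem. The construction behind it comes from \cite{GRSW16,BRS17}, and closely related statements appear in \cite{BGGLT19,ENO24}. We need a version with a real subspace, complex test vectors, and an error that vanishes quadratically at $t=0$, so we give a proof in Appendix~\ref{app:subspace}.

\begin{lemma}\label{lem:subspace}
For every $\delta>0$, given a rational basis of a subspace $H\subseteq\R^M$, it is $\NP$-hard to distinguish between the following cases.
\begin{description}
\item[Yes:] $H$ contains a vector in $\{-1,1\}^M$.
\item[No:] Every $x\in H_\C$ satisfies $\frac1M\sum_{i}f(|x_i|^2)\le g(t)+\delta t^2$, where $t=\|x\|^2/M$.
\end{description}
\end{lemma}

Repeating all coordinates equally often preserves both cases, so we may assume that $M$ exceeds any given constant. For rational $\beta>1$ and $k$ polynomial in $M$, the matrix $A$ in \eqref{eq:construction} is rational and can be computed from $H$ in polynomial time.

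\begin{claim}[Gap]\label{claim:gap}
Let $\beta>1$, and let $A$ be built from an instance $H$ of Lemma~\ref{lem:subspace} as in \eqref{eq:construction}. In the Yes case, $\ln\per A\ge u(1+\beta)N$. In the No case,
\[
\ln\per A\le\big(\ell(1+\beta)+\delta(\beta^2-1)^2\big)N+M\ln(4\beta k).
\]
\end{claim}

\begin{proof}
By Lemma~\ref{lem:gadget}, it suffices to bound $\Phi_H$. In the Yes case, multiplying the $\pm1$ vector by $\sqrt{\beta-1}$ shows that $\Phi_H\ge u(1+\beta)$.

In the No case, let $x\in H_\C$ attain $\Phi_H$ and let $t=\|x\|^2/M$. Jensen's inequality and the bound $\ln(1+t)\le t/\sqrt{1+t}$ give
\[
0\le\Phi(x)\le f(t)-\frac t\beta\le t\Big(\frac1{\sqrt{1+t}}-\frac1\beta\Big).
\]
So $t\le\beta^2-1$, and $\Phi_H\le g(t)-t/\beta+\delta t^2\le\ell(1+\beta)+\delta(\beta^2-1)^2$.
\end{proof}

We can now prove the main theorem, which we first recall.

\begin{restateone}
\statemain
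\end{restateone}

\begin{proof}
By continuity (Lemma~\ref{lem:c}), there is a rational $\beta\in(1,\kappa-1]$ with $c(1+\beta)>c$. Choose $\delta>0$ so that $c':=c(1+\beta)-\delta(\beta^2-1)^2$ is larger than $c$. Fix an integer $a\ge1/\theta$.

Given an instance $H\subseteq\R^M$ of Lemma~\ref{lem:subspace}, construct $A$ with $k=M^a$, so that $N=M^{a+1}$. By Lemma~\ref{lem:gadget}, $A$ is a real symmetric instance of $\SP(\kappa)$ with at most two distinct eigenvalues, and $\rank(A-I)\le M\le N^\theta$.

The two bounds on $\ln\per A$ in Claim~\ref{claim:gap} differ by $c'N-M\ln(4\beta k)=(c'-o(1))N$. For large $M$ this exceeds $cN+1$. An approximation within $e^{cN}$ therefore distinguishes the Yes case from the No case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sampling}]
We use the usual reduction from counting to sampling \cite{JVV86}. Assume $N\ge2$, and let $Z(\lambda)=\per(I+\lambda B)=\sum_S\lambda^{|S|}\per B_S$. Put $\lambda_j=(1-1/N)^j$ for $0\le j\le J$, where $J=\lceil N\ln(\beta N)\rceil$.

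The number $\per B_S$ is the quadratic form of $B_S^{\otimes|S|}$ at a unit vector, namely the normalized indicator of the permutations. So $\per B_S\le\beta^{|S|}$, and $1\le Z(\lambda_J)\le(1+1/N)^N\le e$. Moreover,
\[
\frac{Z(\lambda_{j+1})}{Z(\lambda_j)}=\E_{S\sim\mu_{\lambda_jB}}\big[(1-1/N)^{|S|}\big],
\]
and the random variable on the right takes values in $[1/4,1]$. Since $\|\lambda_jB\|\le\beta$, polynomially many calls to the sampler estimate all $J$ ratios within $1\pm1/(10J)$, with high probability. This gives $Z(1)=\per(I+B)$ within a constant factor. Theorem~\ref{thm:main} with $\kappa=1+\beta$ then implies $\NP\subseteq\mathsf{BPP}$, and hence $\NP=\RP$.
\end{proof}

For comparison, when $\|B\|\le1$ the integrand in \eqref{eq:wick} is log-concave \cite{Bar21}. One can then sample $\mu_B$ by drawing $z$ with density proportional to the integrand, and including each $i$ independently with probability $|(Vz)_i|^2/(1+|(Vz)_i|^2)$.

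\subsection{Proof of Theorem~\ref{thm:alg}}

In this subsection $\beta=\kappa-1$ and $B=A-I$, so that $0\preceq B\preceq\beta I$. Square roots and logarithms are evaluated to polynomially many bits. On the bounded regions used below, this changes all quantities by exponentially small amounts, which we ignore. We use the following standard result.

\begin{theorem}[\cite{AK91}, see also \cite{LV06}]\label{thm:logconcave}
Let $W$ be a convex $L$-Lipschitz function on $K=[-R,R]^d$, given by an evaluation oracle, and let $\eps\in(0,1)$. In randomized time polynomial in $d$, $L$, $R$ and $1/\eps$, one can estimate $\int_Ke^{-W}$ within relative error $\eps$ with probability at least $9/10$. In the same time, one can sample within total variation distance $\eps$ of the density on $K$ proportional to $e^{-W}$.
\end{theorem}

\begin{proof}[Proof of Item 1 of Theorem~\ref{thm:alg}]
Write $u=u(\kappa)$ and $V=B^{1/2}$. Define
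\[
\bar f(t)=\begin{cases}u+t/\beta&\text{if }t\le\beta-1,\\ f(t)&\text{if }t\ge\beta-1,\end{cases}
\qquad\qquad W(z)=\|z\|^2-\sum_{i=1}^N\bar f\big(|(Vz)_i|^2\big).
\]
On $[0,\beta-1]$, the function $f(t)-t/\beta$ increases from $0$ to $u$. Hence $0\le\bar f-f\le u$. By \eqref{eq:wick},
\begin{equation}\label{eq:reweight}
\per A=\pi^{-N}\int_{\C^N}e^{-W(z)}q(z)\,dz,\quad\text{where}\quad q(z)=\exp\Big(\sum_i(f-\bar f)\big(|(Vz)_i|^2\big)\Big)\in[e^{-uN},1].
\end{equation}

We first check that $W$ is convex. For $\rho\ge0$, let $w(\rho)=\rho^2/\beta-\bar f(\rho^2)$. Its derivative is $2\rho\max\{0,\frac1\beta-\frac1{1+\rho^2}\}$, which is nonnegative and nondecreasing. So $x\mapsto w(|x|)$ is convex on $\C$. Since $B\preceq\beta I$, the function
\[
W(z)=z^*(I-B/\beta)z+\sum_{i=1}^Nw\big(|(Vz)_i|\big)
\]
is convex. Also $0\le\bar f'\le1/\beta$ and $\|V\|^2\le\beta$, so $\|\nabla W(z)\|\le4\|z\|$.

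Next we restrict to a cube. The bound \eqref{eq:tangent} also holds for $\bar f$, because $\bar f\le\ln\beta$ on $[0,\beta-1]$. Therefore $W(z)\ge\|z\|^2/2-N\ln(2\beta)$, and
\[
\pi^{-N}\int_{\|z\|>R}e^{-W(z)}dz\le(2\beta)^Ne^{-R^2/4}\,\pi^{-N}\int_{\C^N} e^{-\|z\|^2/4}dz=(8\beta)^Ne^{-R^2/4}.
\]
Take $R^2=4N\ln(8\beta)+4\ln(10/\eps)$ and $K=[-R,R]^{2N}$. As $\per A\ge1$, restricting the integral in \eqref{eq:reweight} to $K$ loses at most an $\eps/10$ fraction of its value.

Let $\bar Z=\pi^{-N}\int_Ke^{-W}$. By \eqref{eq:reweight}, we have $(1-\eps/10)\per A\le\bar Z\le e^{uN}\per A$. Estimating $\bar Z$ by Theorem~\ref{thm:logconcave}, with $\eps=1/10$, proves the first assertion.

For the second, the restricted integral equals $\bar Z\,\E[q]$, where the expectation is under the density on $K$ proportional to $e^{-W}$. Since $q\le1$ and $\E[q]\ge e^{-uN}$, Chebyshev's inequality shows that $O(e^{uN}/\eps^2)$ samples estimate $\E[q]$ within relative error $\eps/10$ with probability $9/10$. It is enough for each sample to have total variation error $\eps e^{-uN}/100$. Multiplying by an estimate of $\bar Z$ with relative error $\eps/10$ completes the proof.
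\end{proof}

\begin{proof}[Proof of Item 2 of Theorem~\ref{thm:alg}]
Assume $r\ge1$, and write $B=VV^*$ with $V\in\C^{N\times r}$. For a positive definite $r\times r$ matrix $Y$, let $t_i(Y)=(VYV^*)_{ii}$ and
\[
\Psi(Y)=\sum_{i=1}^Nf(t_i(Y))-\tr Y+\ln\det Y+r.
\]
This concave function is the analogue for \eqref{eq:wick} of the relaxation in \cite{AE26}. We will show that
\begin{equation}\label{eq:sandwich}
\ln\per A\le\max_Y\Psi(Y)\le\ln\per A+c(\kappa)N+r\ln2.
\end{equation}

Let $\nu$ be a probability density on $\C^r$ with finite second moments and finite differential entropy $\Ent(\nu)$. The Gibbs variational principle, applied to \eqref{eq:wick}, gives
\begin{equation}\label{eq:gibbs}
\ln\per A\ge\E_{z\sim\nu}\Big[\sum_{i=1}^Nf\big(|(Vz)_i|^2\big)-\|z\|^2\Big]+\Ent(\nu)-r\ln\pi,
\end{equation}
with equality when $\nu$ is proportional to the integrand in \eqref{eq:wick}. Among densities with $\E[zz^*]=Y$, the centered circular complex Gaussian has the largest entropy, namely $r\ln(\pi e)+\ln\det Y$. Take the $\nu$ that gives equality, and let $Y=\E_\nu[zz^*]$. Jensen's inequality for $f$ yields $\ln\per A\le\Psi(Y)$, which is the first inequality in \eqref{eq:sandwich}.

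For the second, fix any $Y$, write $t_i=t_i(Y)$, and let $s$ be as in Lemma~\ref{lem:c}. Apply \eqref{eq:gibbs} to the complex Gaussian with covariance $sY$. Under this law $|(Vz)_i|^2$ is distributed as $st_iX$, so
\[
\ln\per A\ge\sum_ig(st_i)-s\tr Y+\ln\det Y+r\ln s+r.
\]
Moreover $\sum_it_i=\tr(V^*VY)\le\beta\tr Y$. Using Items 1 and 2 of Lemma~\ref{lem:c}, we conclude that
\[
\Psi(Y)-\ln\per A\le\sum_{i=1}^N\Big(f(t_i)-g(st_i)-\frac{(1-s)t_i}\beta\Big)+r\ln\frac1s\le c(\kappa)N+r\ln2.
\]

It remains to compute $\max\Psi$. The function $\Psi$ tends to $-\infty$ at the boundary of the positive definite cone and at infinity. So it has a maximizer, at which
\[
Y^{-1}=I-V^*\operatorname{diag}\Big(\frac1{1+t_i}\Big)V.
\]
This implies $Y\succeq I$. Multiplying by $Y$ and taking traces gives $\tr Y=r+\sum_i\frac{t_i}{1+t_i}\le2N$. On the convex body $\{Y\succeq I,\ \tr Y\le3N\}$, the function $\Psi$ has a Lipschitz constant polynomial in $N$ and $\beta$. The ellipsoid method \cite{GLS88} therefore finds a number in $[\max\Psi,\max\Psi+\ln2]$ in polynomial time. By \eqref{eq:sandwich}, its exponential is the required approximation.
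\end{proof}

\subsection{Proof of Theorem~\ref{thm:window}}

\begin{proof}
For the first assertion, choose a rational $\kappa$ with $C\sqrt{(\ln N)/N}\le\kappa-2\le2C\sqrt{(\ln N)/N}$. Lemma~\ref{lem:c} gives $e^{u(\kappa)N}\le N^{2C^2}$, so Item 1 of Theorem~\ref{thm:alg} is an FPRAS.

For the second, fix $\delta>0$ with $1/4-9\delta>c$, and an integer $a\geq1$ with $(a+1)(1-2\alpha)\ge2$. Given an instance $H\subseteq\R^M$ of Lemma~\ref{lem:subspace}, let $k=M^a$ and $N=M^{a+1}$. Compute a rational $\eps$ with $(1-1/N)N^{-\alpha}\le\eps\le N^{-\alpha}$, and construct $A$ with $\beta=1+\eps$. By Lemma~\ref{lem:gadget}, the eigenvalues of $A$ lie in $[1,2+N^{-\alpha}]$.

Since $\eps\le1$, we have $(\beta^2-1)^2\le9\eps^2$. The two bounds in Claim~\ref{claim:gap} therefore differ by at least
\[
\big(c(2+\eps)-9\delta\eps^2\big)N-M\ln(8k)=\big(\tfrac14-9\delta-o(1)\big)N^{1-2\alpha}.
\]
Here we used Item 3 of Lemma~\ref{lem:c}, together with $M\ln(8k)=O(M\ln M)$ and $N^{1-2\alpha}\ge M^2$. For large $M$ the difference exceeds $cN^{1-2\alpha}+1$, which proves the theorem.
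\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AE26} N.~Anari and F.~Ebrahimnejad. Optimal $e^{(\gamma+o(1))n}$-approximation of the permanent of positive semidefinite matrices. arXiv:2605.21946, 2026.

\bibitem{AGOS17} N.~Anari, L.~Gurvits, S.~Oveis Gharan and A.~Saberi. Simply exponential approximation of the permanent of positive semidefinite matrices. In \emph{FOCS}, 2017.

\bibitem{AK91} D.~Applegate and R.~Kannan. Sampling and integration of near log-concave functions. In \emph{STOC}, 1991.

\bibitem{Bar21} A.~Barvinok. A remark on approximating permanents of positive definite matrices. \emph{Linear Algebra and its Applications}, 2021. arXiv:2005.06344.

\bibitem{BGGLT19} V.~Bhattiprolu, M.~Ghosh, V.~Guruswami, E.~Lee and M.~Tulsiani. Approximability of $p\to q$ matrix norms: generalized Krivine rounding and hypercontractive hardness. In \emph{SODA}, 2019.

\bibitem{BRS17} J.~Bri\"et, O.~Regev and R.~Saket. Tight hardness of the non-commutative Grothendieck problem. \emph{Theory of Computing}, 13(15), 2017.

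\bibitem{CCG17} L.~Chakhmakhchyan, N.~J.~Cerf and R.~Garc\'ia-Patr\'on. A quantum-inspired algorithm for estimating the permanent of positive semidefinite matrices. \emph{Physical Review A}, 2017. arXiv:1609.02416.

\bibitem{ENO24} F.~Ebrahimnejad, A.~Nagda and S.~Oveis Gharan. On approximability of the permanent of PSD matrices. arXiv:2404.10959, 2024.

\bibitem{EKZ22} R.~Eldan, F.~Koehler and O.~Zeitouni. A spectral condition for spectral gap: fast mixing in high-temperature Ising models. \emph{Probability Theory and Related Fields}, 2022.

\bibitem{GKK24} A.~Galanis, A.~Kalavasis and A.~V.~Kandiros. On sampling from Ising models with spectral constraints. arXiv preprint, July 2024.

\bibitem{GS18} D.~Grier and L.~Schaeffer. New hardness results for the permanent using linear optics. In \emph{CCC}, 2018.

\bibitem{GLS88} M.~Gr\"otschel, L.~Lov\'asz and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

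\bibitem{GRSW16} V.~Guruswami, P.~Raghavendra, R.~Saket and Y.~Wu. Bypassing UGC from some optimal geometric inapproximability results. \emph{ACM Transactions on Algorithms}, 2016.

\bibitem{JSV04} M.~Jerrum, A.~Sinclair and E.~Vigoda. A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries. \emph{Journal of the ACM}, 2004.

\bibitem{JVV86} M.~Jerrum, L.~Valiant and V.~Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoretical Computer Science}, 1986.

\bibitem{LO23} Y.~Lim and C.~Oh. Approximating outcome probabilities of linear optical circuits. \emph{npj Quantum Information}, 2023. arXiv:2211.07184.

\bibitem{LV06} L.~Lov\'asz and S.~Vempala. Fast algorithms for logconcave functions: sampling, rounding, integration and optimization. In \emph{FOCS}, 2006.

\bibitem{Mei23} A.~Meiburg. Inapproximability of positive semidefinite permanents and quantum state tomography. \emph{Algorithmica}, 2023. arXiv:2111.03142.

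\bibitem{RLR15} S.~Rahimi-Keshari, A.~P.~Lund and T.~C.~Ralph. What can quantum optics say about computational complexity theory? \emph{Physical Review Letters}, 2015.

\bibitem{Val79} L.~Valiant. The complexity of computing the permanent. \emph{Theoretical Computer Science}, 1979.

\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:subspace}}\label{app:subspace}

An instance of Smooth Label Cover consists of a regular graph $(\mathcal V,\mathcal E)$ and, for each edge $e=(v,w)$, two maps $\pi_{ev},\pi_{ew}:[n]\to[n']$. A labeling $\sigma:\mathcal V\to[n]$ satisfies $e$ if $\pi_{ev}(\sigma(v))=\pi_{ew}(\sigma(w))$. We use the following theorem of \cite{GRSW16}, in the form stated in \cite[Section 2]{BRS17}.

\begin{theorem}\label{thm:slc}
For every $\zeta>0$ there is an integer $D$ such that, for every $\xi>0$, there are integers $n,n'$ for which the following holds. It is $\NP$-hard to distinguish instances in which some labeling satisfies every edge (Yes instances) from instances in which every labeling satisfies less than a $\zeta$ fraction of the edges (No instances). This holds for instances with the following properties.
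\begin{enumerate}
\item For every vertex $v$ and distinct $i,i'\in[n]$, at most a $\xi$ fraction of the edges $e$ at $v$ have $\pi_{ev}(i)=\pi_{ev}(i')$.
\item Every fiber $\pi_{ev}^{-1}(j)$ has at most $D$ elements.
\item Every set of $\eta|\mathcal V|$ vertices induces at least $\eta^2|\mathcal E|/2$ edges.
\end{enumerate}
\end{theorem}

Given an instance, let $\mathcal L$ be the space of families $a=(a_v)_{v\in\mathcal V}$, with $a_v\in\C^n$, such that
\begin{equation}\label{eq:constraints}
\sum_{i\in\pi_{ev}^{-1}(j)}a_v(i)=\sum_{i\in\pi_{ew}^{-1}(j)}a_w(i)\qquad\text{for all }e=(v,w)\in\mathcal E\text{ and }j\in[n'].
\end{equation}
The first lemma is the decoding argument of \cite{GRSW16,BRS17}.

\begin{lemma}\label{lem:decode}
For all $\eta\in(0,1)$ and $R\ge1$ there are $\zeta,\xi>0$ such that the following holds in every No instance. For every $a\in\mathcal L$, fewer than $\eta|\mathcal V|$ vertices $v$ satisfy both $\|a_v\|_2\le R$ and $\|a_v\|_\infty>\eta$.
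\end{lemma}

\begin{proof}
Take $\zeta=\eta^6/(64R^4)$ and let $D$ be given by Theorem~\ref{thm:slc}. Put $Q=16D^2R^2/\eta^2$ and $\xi=\eta^2/(4Q^2)$. Suppose that the set $\mathcal V_0$ of such vertices has size at least $\eta|\mathcal V|$. For $v\in\mathcal V_0$, define
\[
S_v=\{i:|a_v(i)|\ge\eta/2\},\qquad T_v=\{i:|a_v(i)|\ge\eta/(4D)\}.
\]
Then $1\le|S_v|\le4R^2/\eta^2$ and $|T_v|\le Q$.

Call an edge $e=(v,w)$ inside $\mathcal V_0$ \emph{good} if $\pi_{ev}$ is injective on $T_v$ and $\pi_{ew}$ is injective on $T_w$. By Property 1, at most $\sum_v\deg(v)\,\xi Q^2/2=\eta^2|\mathcal E|/4$ edges inside $\mathcal V_0$ are not good. By Property 3, at least $\eta^2|\mathcal E|/4$ edges are good.

Let $e=(v,w)$ be good, pick $i$ with $|a_v(i)|>\eta$, and let $j=\pi_{ev}(i)$. The other elements of $\pi_{ev}^{-1}(j)$ lie outside $T_v$. By Property 2, the left-hand side of \eqref{eq:constraints} has modulus at least $3\eta/4$. On the right-hand side, the indices outside $T_w$ contribute at most $\eta/4$, and at most one index lies in $T_w$. Hence some $i'\in S_w$ has $\pi_{ew}(i')=j$.

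Now label each $v\in\mathcal V_0$ independently and uniformly from $S_v$, and label the other vertices arbitrarily. Each good edge is satisfied with probability at least $\eta^4/(16R^4)$. The expected fraction of satisfied edges is then at least $\zeta$, a contradiction.
\end{proof}

The second lemma is a form of the central limit theorem. Below, $\omega$ is uniform on $\{-1,1\}^n$, and $\omega\cdot b=\sum_i\omega_ib_i$.

\begin{lemma}\label{lem:clt}
For all $\delta_0,R,y_0>0$ there is $\eta>0$ such that the following holds for every $n$. If $b\in\C^n$ satisfies $\|b\|_2\le R$ and $\|b\|_\infty\le\eta$, then
\[
\E\min\{|\omega\cdot b|^2,y\}\le\E\min\{\|b\|_2^2X,y\}+\delta_0\qquad\text{for all }y\in[0,y_0].
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples $(b^{(m)},y_m)$ with $\|b^{(m)}\|_\infty\to0$. View $\omega\cdot b^{(m)}$ as a random vector in $\R^2$. Its covariance matrix has trace $\|b^{(m)}\|_2^2\le R^2$. Passing to a subsequence, we may assume that $y_m\to y$, and that the covariance matrices converge to a matrix with eigenvalues $\tau p$ and $\tau(1-p)$, where $\tau=\lim\|b^{(m)}\|_2^2$ and $p\in[0,1]$.

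By the Lindeberg central limit theorem, $|\omega\cdot b^{(m)}|^2$ converges in distribution to $\tau(pG_1^2+(1-p)G_2^2)$, where $G_1,G_2$ are independent standard real Gaussians. The function $\min\{\cdot,y\}$ is bounded and continuous on $[0,\infty)$, and it is $1$-Lipschitz in $y$. In the limit we therefore get
\[
\E\min\{\tau(pG_1^2+(1-p)G_2^2),y\}\ge\E\min\{\tau X,y\}+\delta_0.
\]
The left-hand side is concave in $p$ and symmetric about $1/2$, so it is largest at $p=1/2$. But $(G_1^2+G_2^2)/2$ has the same law as $X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:subspace}]
Choose $\delta_1\in(0,1)$ with $\delta_1(1+\ln(1/\delta_1))\le\delta$, and put $y_0=\ln(1/\delta_1)$. Choose $R\ge1$ with $y_0/R^2\le\delta_1/3$. Choose $\eta\in(0,1)$ small enough for Lemma~\ref{lem:clt} with $\delta_0=\delta_1/3$, and such that $\eta y_0\le\delta_1/3$. Take $\zeta$ and $\xi$ from Lemma~\ref{lem:decode}. All these constants, and hence $n$, depend only on $\delta$.

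Given an instance from Theorem~\ref{thm:slc}, let $M=2^n|\mathcal V|$ and index the coordinates of $\R^M$ by pairs $(v,\omega)\in\mathcal V\times\{-1,1\}^n$. For $a\in\mathcal L$, define $x^a\in\C^M$ by $x^a_{v,\omega}=\omega\cdot a_v$. Let $H$ be the set of vectors $x^a$ with $a\in\mathcal L$ real. A rational basis of $H$ can be computed in polynomial time. Since \eqref{eq:constraints} has real coefficients, $H_\C=\{x^a:a\in\mathcal L\}$.

In a Yes instance, let $\sigma$ satisfy every edge, and let $a_v$ be the standard basis vector indexed by $\sigma(v)$. Then $a\in\mathcal L$, and $x^a$ is a vector in $H\cap\{-1,1\}^M$.

Consider now a No instance, and let $x=x^a\in H_\C$ satisfy $\|x\|^2=M$. Equivalently, the average of $\|a_v\|_2^2$ over $v$ equals $1$. Fix $y\in[0,y_0]$. By Markov's inequality, at most a $1/R^2$ fraction of the vertices have $\|a_v\|_2>R$. By Lemma~\ref{lem:decode}, at most a further $\eta$ fraction have $\|a_v\|_\infty>\eta$. For these vertices we use $\min\{|x_{v,\omega}|^2,y\}\le y_0$, and for the rest we use Lemma~\ref{lem:clt}. The function $\tau\mapsto\E\min\{\tau X,y\}$ is nonnegative and concave, so Jensen's inequality gives
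\[
\frac1M\sum_{i=1}^M\min\{|x_i|^2,y\}\le\Big(\frac1{R^2}+\eta\Big)y_0+\frac{\delta_1}3+\E\min\{X,y\}\le\E\min\{X,y\}+\delta_1.
\]
For every $y\geq0$, the left-hand side is also at most $1=\E\min\{X,y\}+e^{-y}$. Since $e^{-y}\le\delta_1$ exactly when $y\ge y_0$, we obtain
\begin{equation}\label{eq:order}
\frac1M\sum_{i=1}^M\min\{|x_i|^2,y\}\le\E\min\{X,y\}+\min\{\delta_1,e^{-y}\}\qquad\text{for all }y\ge0.
\end{equation}

Finally, for $t,\tau\ge0$ we have
\[
f(t\tau)=\int_0^\infty\min\{\tau,y\}\,\frac{t^2}{(1+ty)^2}\,dy,
\]
because both sides vanish at $\tau=0$ and have derivative $t/(1+t\tau)$ in $\tau$. Integrating \eqref{eq:order} against $t^2(1+ty)^{-2}dy$ yields
\[
\frac1M\sum_{i=1}^Mf(t|x_i|^2)\le g(t)+t^2\int_0^\infty\min\{\delta_1,e^{-y}\}\,dy=g(t)+\delta_1(1+y_0)t^2\le g(t)+\delta t^2.
\]
Every nonzero vector of $H_\C$ has the form $\sqrt t\,x$ with $x\in H_\C$ and $\|x\|^2=M$, and the inequality is trivial for the zero vector. So $H$ falls in the No case of the lemma.
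\end{proof}

\end{document}
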